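\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{pr}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}
\begin{center}
{\LARGE\bf Twistor spinors and Fefferman spaces: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small\noindent
{\it Abstract}: We give a short proof of Baum's theorem that the Fefferman
spaces of strictly pseudoconvex spin manifolds carry global twistor spinors and
are characterized by them. One identity for the spinor derivative yields both
directions, and Sparling's characterization is not needed. The local isometry
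in the converse becomes a global covering. We also correct one clause of the
converse: the underlying CR-manifold need not be spin.\\[0.2cm]
{\it Keywords}: Twistor spinors, pure spinors, Fefferman metric, Webster
connection.\\[0.2cm]
{\it MS classification}: 53C27, 53C50, 32V05.}

\section{Introduction}

Let $(B,h)$ be a Lorentzian spin manifold with spinor bundle $S$ and spinor
derivative $\nabla$. A field $\varphi\in\Gamma(S)$ is a {\em twistor spinor} if
there is a $\psi\in\Gamma(S)$ with
\[ \nabla_X\varphi=X\cdot\psi\qquad\text{for all }X\in TB. \]
In that case $\psi=-D\varphi/\dim B$, where $D$ is the Dirac operator. The
{\em canonical vector field} of $\varphi$ is given by
$h(V_\varphi,X)=-\langle X\cdot\varphi,\varphi\rangle$. A vector field is
{\em regular} if its integral curves are all closed and have a common least
period.

Fefferman \cite{Fef} constructed Lorentzian metrics on circle bundles over
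strictly pseudoconvex hypersurfaces. We use Lee's intrinsic version \cite{Lee},
a metric $h_\theta$ on the canonical circle bundle $F$ of a strictly
pseudoconvex manifold. Lewandowski \cite{Lew} related these metrics to local
twistor spinors in dimension four. Baum \cite{Baum} treated all dimensions and
obtained global solutions on a square root $\sqrt F$ of $F$. We prove her
theorem in the following form (Theorems \ref{t1} and \ref{t2}).

\medskip\noindent
{\em The Fefferman space $(\sqrt F,h_\theta)$ of a strictly pseudoconvex spin
manifold carries a non-trivial twistor spinor $\varphi$ such that
\begin{enumerate}
\item $V_\varphi$ is a regular isotropic Killing field,
\item $V_\varphi\cdot\varphi=0$,
\item $\nabla_{V_\varphi}\varphi=ic\,\varphi$ for a real constant $c\neq0$.
\end{enumerate}
Conversely, let $(B^{2n+2},h)$ be a Lorentzian spin manifold with such a
spinor. Then $B$ is an $S^1$-principal bundle over the orbit space $M$ of
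$V_\varphi$, this space is strictly pseudoconvex, and $(B,h)$ is a finite
isometric covering of its Fefferman space $(F,h_\theta)$. In particular, over
every spin open subset of $M$ it is locally isometric to $(\sqrt F,h_\theta)$.}
\medskip

The covering is stronger than the local isometry obtained in \cite{Baum}. On the
other hand, \cite[Theorem 2]{Baum} also asserts that the orbit space $M$ is
spin. We do not prove this clause, because it is false in general: the final
remark shows that $M=\R P^5$ occurs. The argument in \cite{Baum} pushes the spin
structure of $B$ down to $M$, which presupposes that the circle action lifts to
it. Theorem \ref{t2} covers that case and says exactly when $M$ is spin.

Baum proves existence by computing the Levi-Civita connection and the spinor
derivative component by component. For the converse she derives conditions on
the Weyl, Schouten and Schouten--Weyl tensors, and then invokes Sparling's
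characterization of Fefferman metrics, proved by Graham \cite{Gra}. Baum and
Leitner \cite{BL} weaken the hypotheses but still rely on \cite{Gra}. \v Cap and
Gover \cite{CG1,CG2} obtain twistor spinors and Sparling's characterization from
conformal holonomy. Their approach rests on a comparison of the normal Cartan
connections of the CR-structure and of the conformal structure.

Our proof uses no curvature of $h$ and no Cartan connection. We allow an
arbitrary connection form in place of Fefferman's and show that the failure of
the twistor equation is an explicit expression in the difference of the two
forms (Proposition \ref{p3}). When the difference is zero we get existence. For
the converse, one differentiation of $V_\varphi\cdot\varphi=0$ produces the
CR-structure, and the same identity then forces the difference to vanish. Beyond
elementary spin geometry, we quote only the existence and the torsion of the
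Webster connection, which enters the definition of $h_\theta$.

Several ingredients are not new. The spinors of Theorem \ref{t1}, and the
algebra in Proposition \ref{p1}, are those of \cite{Baum}, which follows Hitchin
\cite{Hit} for the square root. Metrics with a varying connection form occur in
\cite{Baum,Lei}, and the distinguished spinors on generalized Fefferman spaces
are studied in \cite{Lis,TC2}. Metric connections with torsion on such spaces
are used in \cite{Pet}. The equation $V_\varphi\cdot\varphi=0$ is differentiated
in \cite{BL} for non-twisting $V_\varphi$. Integrability of the annihilator of a
pure twistor spinor is studied in \cite{TC1}.

Section 2 contains the linear algebra and Section 3 the definition of the
Fefferman spaces. The basic identity is derived in Section 4, and the two
theorems are proved in Section 5.

\section{Algebraic preliminaries}

All manifolds are connected, Lorentzian spin manifolds are space and time
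oriented, and $n\geq1$. We extend $h$ complex bilinearly and put
$X^\flat=h(X,\cdot)$. Clifford multiplication satisfies
$X\cdot Y+Y\cdot X=-2h(X,Y)$, and $X^\flat\wedge Y^\flat$ acts as
$\frac12(X\cdot Y-Y\cdot X)$. A skew endomorphism $a$ is identified with the
2-form $h(a\,\cdot,\cdot)$. The spin representation sends it to $\frac12a\,\cdot$.
If $\xi$ is a future directed unit timelike vector, then
\begin{equation}\label{norm}
\|u\|_\xi^2=\langle\xi\cdot u,u\rangle=-h(V_u,\xi)
\end{equation}
is a positive definite norm on spinors.

Write Minkowski space of dimension $2n+2$ as $\R N\oplus\R T\oplus H$, where $N$
and $T$ are isotropic, $h(N,T)=1$ and $H=\{N,T\}^\perp$. Let $J$ be an
orthogonal complex structure on $H$. Denote its eigenspaces for $i$ and $-i$ by
$T_{10}$ and $T_{01}$, and choose a basis $(Z_\alpha)$ of $T_{10}$ with
$h(Z_\alpha,\bar Z_\beta)=\delta_{\alpha\beta}$. Put $\theta=N^\flat$. We call a
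complex 2-form $\eta$ {\em admissible} if $N\ip\eta=0$ and $\eta|_H$ is of type
$(1,1)$, and we set $\Tr_\theta\eta=\sum_\alpha\eta(Z_\alpha,\bar Z_\alpha)$.

The subspaces
\[ \cN_1=\C N\oplus T_{10},\qquad \cN_{-1}=\C N\oplus T_{01} \]
are maximal isotropic. Hence, for $\e=\pm1$, the spinors annihilated by $\cN_\e$
form a line $\C u_\e$. Let $\lambda:\tilde U(n)\to U(n)$ be the restriction of
the spin covering to the preimage of $U(n)=U(H,J)$. The group $\tilde U(n)$ is
connected.

\begin{pr}\label{p1}
\begin{enumerate}
\item $JX\cdot u_\e=-\e i\,X\cdot u_\e$ for $X\in H$.
\item $\eta\cdot u_\e=\e\,(\Tr_\theta\eta)\,u_\e$ for every admissible $\eta$.
\item There is a character $\chi$ of $\tilde U(n)$ with
$\chi^2=(\det\circ\lambda)^{-1}$ and $g\,u_\e=\chi(g)^{-\e}u_\e$.
\item $V_{u_\e}$ is a multiple of $N$.
\end{enumerate}
\end{pr}

\begin{proof}
Statement 1 holds because $X-\e iJX\in\cN_\e$. An admissible form can be written as
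\[ \eta=N^\flat\wedge Y^\flat+\sum_{\alpha,\beta}\eta(Z_\alpha,\bar Z_\beta)\,
\bar Z_\alpha^\flat\wedge Z_\beta^\flat,\qquad Y\in H^\C. \]
The first term acts as $-Y\cdot N$ and annihilates $u_\e$. The form
$\bar Z_\alpha^\flat\wedge Z_\beta^\flat$ acts as
$\bar Z_\alpha\cdot Z_\beta+\delta_{\alpha\beta}
=-Z_\beta\cdot\bar Z_\alpha-\delta_{\alpha\beta}$, so it multiplies $u_\e$ by
$\e\delta_{\alpha\beta}$. This proves 2. In particular, $a\in\mathfrak u(n)$ acts
on $u_\e$ by $\frac\e2\Tr(a|_{T_{10}})$, and 3 follows by exponentiation.
Finally, $V_{u_\e}$ is a real vector in $\cN_\e^\perp=\cN_\e$, which gives 4.
\end{proof}

\section{Pseudo-hermitian geometry and Fefferman spaces}

Let $(M^{2n+1},T_{10},\theta)$ be strictly pseudoconvex. Thus $H=\ker\theta$ has
a complex structure $J$ whose $i$-eigenbundle $T_{10}$ is closed under brackets,
and the Levi form $L_\theta(X,Y)=d\theta(X,JY)$ is positive definite on $H$. Let
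$T$ be the Reeb field, given by $\theta(T)=1$ and $T\ip d\theta=0$. We extend $J$
and $L_\theta$ by zero on $T$. Then $X\ip d\theta=L_\theta(JX,\cdot)$ and
$\Tr_\theta d\theta=in$.

By Tanaka \cite{Tan} and Webster \cite{Web}, there is a unique connection
$\nabla^W$ on $TM$ for which $\theta$, $T$, $J$ and $L_\theta$ are parallel and
\begin{equation}\label{tor}
\Tor^W(X,Y)=d\theta(X,Y)\,T+\theta(X)\,\tau Y-\theta(Y)\,\tau X,
\end{equation}
where $\tau:TM\to H$ is $L_\theta$-symmetric, $\tau T=0$ and $\tau J=-J\tau$.

Let $P_H$ be the bundle of unitary frames $(Z_\alpha)$ of $T_{10}$. In a local
frame write $\nabla^WZ_\alpha=\sum_\beta\omega_{\alpha\beta}Z_\beta$, and let
$\theta^\alpha$ be the dual forms, vanishing on $T$ and $T_{01}$. The canonical
bundle $K$ is spanned by $\zeta=\theta\wedge\theta^1\wedge\dots\wedge\theta^n$,
so its circle bundle is
\[ F=P_H\times_{\det^{-1}}S^1. \]
The induced connection $A^W$ on $F$ has the local form $-\Tr\omega$. The Webster
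Ricci form and scalar curvature are $\Ric^W=d\Tr\omega$ and
$R^W=\Tr_\theta\Ric^W$. We omit pull-backs from $M$ in the notation. Define a
real 1-form $\sigma_\theta$ and the {\em Fefferman metric} $h_\theta$ on $F$ by
\begin{equation}\label{fef}
\frac{i(n+2)}2\,\sigma_\theta=A^W-\frac{i}{2(n+1)}R^W\theta,\qquad
h_\theta=L_\theta+\theta\otimes\sigma_\theta+\sigma_\theta\otimes\theta .
\end{equation}

\begin{pr}\label{p2}
The form $d\sigma_\theta$ comes from $M$, it is of type $(1,1)$ on $H$, and
$\Tr_\theta d\sigma_\theta=\dfrac{iR^W}{n+1}$.
\end{pr}

\begin{proof}
We have $d\theta=i\sum\theta^\alpha\wedge\bar\theta^\alpha$, and (\ref{tor})
gives $d\theta^\beta\equiv\sum\theta^\alpha\wedge\omega_{\alpha\beta}$ modulo
$\theta$. Hence $d\zeta=-\Tr\omega\wedge\zeta$, and $d^2\zeta=0$ reads
$\Ric^W\wedge\,\zeta=0$. So $\Ric^W$ vanishes on $T_{01}\times T_{01}$. Being
imaginary, it is of type $(1,1)$ on $H$. Now differentiate (\ref{fef}), using
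$dA^W=-\Ric^W$. The trace of the right-hand side is
$-R^W+\frac{n}{2(n+1)}R^W=-\frac{n+2}{2(n+1)}R^W$.
\end{proof}

Suppose that $(M,L_\theta+\theta\otimes\theta)$ has a spin structure. The
preimage of $P_H$ in it is a $\tilde U(n)$-bundle $\lambda:Q_H\to P_H$. Put
\begin{equation}\label{sq}
\sqrt F=Q_H\times_\chi S^1,\qquad
\mathrm{sq}:\sqrt F\to F,\quad [q,z]\mapsto[\lambda(q),z^2].
\end{equation}
The {\em Fefferman space of the spin manifold} $M$ is $\sqrt F$ with the metric
$\mathrm{sq}^*h_\theta$, again written $h_\theta$. Its spin structure is obtained
from the pull-back of $Q_H$ by enlarging the structure group. These definitions
and normalizations agree with those of \cite{Baum}.

\section{Spinor calculus on circle bundles with isotropic fibres}

Let $\pi:B\to M$ be an $S^1$-principal bundle over a strictly pseudoconvex
manifold, which need not be spin. Let $N\neq0$ be a fundamental vector field and
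$\sigma$ an invariant real 1-form with $\sigma(N)=1$, so that $d\sigma$ comes
from $M$. Consider the metric
\begin{equation}\label{met}
h=L_\theta+\theta\otimes\sigma+\sigma\otimes\theta .
\end{equation}
We identify $\ker\sigma$ with $\pi^*TM$. Then $TB=\R N\oplus\R T\oplus H$ as in
Section 2, with $N^\flat=\theta$ and $T^\flat=\sigma$. We extend $\nabla^W$ to a
metric connection on $TB$ by $\nabla^WN=0$, and put $JN=\tau N=0$.

Suppose that $(B,h)$ has a spin structure. Complete the frames in $\pi^*P_H$ by
$\xi=\pm(N-T)/\sqrt2$ and $\pm(N+T)/\sqrt2$, with the two signs fixed by the time
and space orientation. The preimage of these frames in the spin structure is a
$\tilde U(n)$-bundle $\lambda:Q\to\pi^*P_H$. Normalize $\|u_\e\|_\xi=1$.

Let $\varphi$ be a spinor field with $\|\varphi\|_\xi=1$ which is annihilated by
$\cN_\e$. Locally $\varphi=[q,z\,u_\e]$, where $q$ is a section of $Q$ and $z$
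takes values in $S^1$. By Proposition \ref{p1}.3,
\[ \Phi=[\lambda(q),z^{-2\e}]:B\to F \]
does not depend on $q$. It covers the identity of $M$, and we call it the
{\em square} of $\varphi$. The connection $\nabla^W$ lifts to $Q$. If $\lambda(q)$
is a frame pulled back from $M$, then $\Phi^*A^W=-\Tr\omega-2\e z^{-1}dz$ and
$\nabla^W\varphi=(z^{-1}dz+\frac\e2\Tr\omega)\,\varphi$. Therefore
\begin{equation}\label{web}
\nabla^W_X\varphi=-\tfrac\e2\,(\Phi^*A^W)(X)\,\varphi .
\end{equation}

\begin{pr}\label{p3}
Put $\mu=\sigma-\Phi^*\sigma_\theta$. Then, for all $X\in TB$,
\begin{equation}\label{key}
4\nabla_X\varphi-\e i\,X\cdot T\cdot\varphi
=\e i(n+2)\,\mu(X)\,\varphi+\theta(X)\,d\mu\cdot\varphi .
\end{equation}
Moreover, $\nabla_X\varphi=\frac{\e i}4X\cdot T\cdot\varphi$ holds for all $X$ if
and only if $\sigma=\Phi^*\sigma_\theta$.
\end{pr}

\begin{proof}
On $B$ the torsion of $\nabla^W$ is $\Tor^W+\,d\sigma\otimes N$. Its inner
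product with a vector $Z$ is
\[ t(X,Y,Z)=d\theta(X,Y)\sigma(Z)+d\sigma(X,Y)\theta(Z)
+\theta(X)h(\tau Y,Z)-\theta(Y)h(\tau X,Z). \]
Write the Levi-Civita connection as $\nabla_X=\nabla^W_X+a_X$. The Koszul formula
\[ 2h(a_XY,Z)=t(Y,Z,X)-t(X,Y,Z)-t(Z,X,Y) \]
and the symmetry of $\tau$ give
\[ 2a_X=\sigma(X)\,d\theta+\theta(X)\,d\sigma+\sigma\wedge(JX)^\flat
+\theta\wedge\big(X\ip d\sigma+2(\tau X)^\flat\big). \]
We apply this 2-form to $\varphi$ and use Proposition \ref{p1}. We have
$d\theta\cdot\varphi=\e in\,\varphi$. The last term is admissible with trace zero,
so it annihilates $\varphi$. For the third term write
$X=\sigma(X)N+\theta(X)T+X_H$. Since $N\cdot T\cdot\varphi=-2\varphi$ and
$T\cdot T=0$,
\[ T\cdot JX\cdot\varphi=\e i\,X_H\cdot T\cdot\varphi
=\e i\,\big(X\cdot T\cdot\varphi+2\sigma(X)\varphi\big). \]
As $4\nabla_X\varphi=4\nabla^W_X\varphi+2a_X\cdot\varphi$, we obtain
\[ 4\nabla_X\varphi-\e i\,X\cdot T\cdot\varphi
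=4\nabla^W_X\varphi+\e i(n+2)\,\sigma(X)\,\varphi+\theta(X)\,d\sigma\cdot\varphi . \]
By Propositions \ref{p1}.2 and \ref{p2},
$d(\Phi^*\sigma_\theta)\cdot\varphi=\frac{\e iR^W}{n+1}\varphi$. So (\ref{web})
and (\ref{fef}) give
\[ 4\nabla^W_X\varphi=-\e i(n+2)\,(\Phi^*\sigma_\theta)(X)\,\varphi
-\theta(X)\,d(\Phi^*\sigma_\theta)\cdot\varphi . \]
This proves (\ref{key}).

If $\mu=0$, the right-hand side of (\ref{key}) vanishes. Conversely, suppose that
it vanishes for all $X$. Taking $X\in\ker\theta$ shows that $\mu=f\theta$ for a
function $f$. The form $d\mu$ comes from $M$ and equals $f\,d\theta$ on $H$. Hence
it is admissible and $d\mu\cdot\varphi=\e inf\varphi$. Now $X=T$ gives
$(2n+2)f=0$.
\end{proof}

\section{The twistor equation on Fefferman spaces}

Let $(M^{2n+1},T_{10},\theta)$ be a strictly pseudoconvex spin manifold. Section
4 applies to $B=\sqrt F$, with $\sigma=\mathrm{sq}^*\sigma_\theta$, $Q=\pi^*Q_H$
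and $\xi=(N-T)/\sqrt2$. By Proposition \ref{p1}.3, the formula
\[ \phi_\e([q,z])=[q,z^{-\e}u_\e],\qquad \e=\pm1, \]
defines two global spinor fields on $\sqrt F$.

\begin{thm}\label{t1}
The fields $\phi_1$ and $\phi_{-1}$ are linearly independent pure twistor spinors
on $(\sqrt F,h_\theta)$. They satisfy:
\begin{enumerate}
\item $V_{\phi_\e}$ is a regular isotropic Killing field.
\item $V_{\phi_\e}\cdot\phi_\e=0$.
\item $\nabla_{V_{\phi_\e}}\phi_\e=-\frac{\e i}{\sqrt2}\,\phi_\e$.
\item $\|\phi_\e\|_\xi=1$.
\end{enumerate}
\end{thm}

\begin{proof}
By construction $\phi_\e$ has length one and annihilator $\cN_\e$. So the two
fields are pure and independent. The square of $\phi_\e$ is the map $\mathrm{sq}$
of (\ref{sq}), hence Proposition \ref{p3} gives the twistor equation
\[ \nabla_X\phi_\e=X\cdot\big(\tfrac{\e i}4\,T\cdot\phi_\e\big). \]
Proposition \ref{p1}.4 and (\ref{norm}) show that $V_{\phi_\e}=\sqrt2\,N$. This
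field is isotropic, annihilates $\phi_\e$, and generates the free isometric circle
action. Property 3 is the twistor equation for $X=\sqrt2\,N$, because
$N\cdot T\cdot\phi_\e=-2\phi_\e$.
\end{proof}

We turn to the converse.

\begin{thm}\label{t2}
Let $(B^{2n+2},h)$ be a Lorentzian spin manifold with a non-trivial twistor spinor
$\varphi$. Assume that
\begin{enumerate}
\item $V_\varphi$ is a regular isotropic Killing field,
\item $V_\varphi\cdot\varphi=0$,
\item $\nabla_{V_\varphi}\varphi=ic\,\varphi$ for a real constant $c\neq0$.
\end{enumerate}
Then $B$ is an $S^1$-principal bundle over the orbit space $M$ of $V_\varphi$,
and $M$ has a strictly pseudoconvex structure $(T_{10},\theta)$. For some integer
$k\geq1$ there is a $k$-fold isometric covering
\[ \Phi:(B,h)\to(F,h_\theta),\qquad \Phi(bz)=\Phi(b)z^k, \]
over the identity of $M$. The manifold $M$ is spin if and only if
$k\,c_1(B)\equiv0 \bmod 2$, where $c_1(B)$ is the Chern class of $B\to M$. This
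holds in particular if the circle action lifts to the spin structure of $B$. When
$M$ is spin, $(B,h)$ is locally isometric to $(\sqrt F,h_\theta)$ by fibre
preserving maps.
\end{thm}

\begin{proof}
Put $N=-V_\varphi/(2c)$ and $\theta=N^\flat$. By regularity, $N$ generates a free
isometric circle action, so $\pi:B\to M$ is a principal bundle. Since $V_\varphi$
has no zeros, neither has $\varphi$. Write $\nabla_X\varphi=X\cdot\psi$. Then
assumption 3 reads $N\cdot\psi=-\frac i2\varphi$.

The endomorphism $\hat J=2\nabla N$ is skew, and $d\theta=h(\hat J\,\cdot,\cdot)$.
Because $N$ is isotropic, $\hat J$ takes values in $N^\perp$, and so $\hat JN=0$.
Differentiating $N\cdot\varphi=0$ gives
$\hat JX\cdot\varphi+2N\cdot X\cdot\psi=0$, that is,
\begin{equation}\label{diff}
(\hat JX+iX)\cdot\varphi=4\,\theta(X)\,\psi .
\end{equation}

For $X\in N^\perp$, the vector $\hat JX+iX$ thus annihilates a non-zero spinor. It
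is therefore isotropic, and $h(\hat JX,\hat JX)=h(X,X)$. Hence the endomorphism
$J$ induced by $\hat J$ on the Euclidean bundle $N^\perp/\R N$ is both skew and
orthogonal, so $J^2=-1$. All these objects are invariant under the flow of $N$.
Consequently $\theta$ descends to $M$, and $J$ descends to
$H=\ker\theta\subset TM$. The form $L_\theta(X,Y)=d\theta(X,JY)=h(X,Y)$ is
positive definite on $H$. In particular $\theta$ is a contact form.

The Reeb field of $\theta$ has a unique isotropic lift $T$ to $B$, since adding
$fN$ to a lift changes its squared length by $2f$. The form $\sigma=T^\flat$ is
invariant and satisfies $\sigma(N)=1$, and $h$ is given by (\ref{met}). From
$T\ip d\theta=0$ we get $\hat JT=0$. So (\ref{diff}) with $X=T$ yields
$\psi=\frac i4T\cdot\varphi$, and
\begin{equation}\label{tw}
\nabla_X\varphi=\tfrac i4\,X\cdot T\cdot\varphi .
\end{equation}

Let $T_{10}\subset H^\C$ be the $i$-eigenbundle of $J$, and let
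$\cN_1=d\pi^{-1}(T_{10})$. This bundle is spanned by $N$ and the vectors
$\hat JX+iX$ with $X\in N^\perp$, so it annihilates $\varphi$. Being maximal
isotropic, it is the whole annihilator. Let $Y,Z$ be sections of $\cN_1$. By
(\ref{tw}), $\nabla_Y\varphi=-\frac i2\sigma(Y)\varphi$, and therefore
\[ (\nabla_YZ)\cdot\varphi=-Z\cdot\nabla_Y\varphi=0 . \]
Hence $\cN_1$ is closed under brackets, and so is $T_{10}$. Thus
$(M,T_{10},\theta)$ is strictly pseudoconvex, and we are in the setting of Section
4 with $\e=1$.

By (\ref{norm}), $\|\varphi\|^2_\xi=2c\,h(N,\xi)$ is constant. Let $\Phi:B\to F$
be the square of $\varphi/\|\varphi\|_\xi$. Equation (\ref{tw}) and Proposition
\ref{p3} give $\Phi^*\sigma_\theta=\sigma$, and hence $\Phi^*h_\theta=h$. Since
$\sigma_\theta(d\Phi(N))=1$, formula (\ref{fef}) shows that $\Phi$ carries the
flow of $N$ to the rotation of $F$ by $e^{i(n+2)t/2}$. The period of $N$ is
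therefore $4\pi k/(n+2)$ for an integer $k\geq1$, and $\Phi(bz)=\Phi(b)z^k$. So
$\Phi$ is a $k$-fold isometric covering.

Finally, $TM=H\oplus\R T$ gives $w_2(M)\equiv c_1(F)=k\,c_1(B)\bmod 2$. If the
circle action lifts to the spin structure of $B$, it preserves $Q$, and
$Q/S^1\to P_H$ defines a spin structure on $M$. When $M$ is spin, $\Phi$ and
$\mathrm{sq}$ are isometric coverings of the same space $F$ over $M$. The local
maps $\mathrm{sq}^{-1}\circ\Phi$ are the required isometries.
\end{proof}

\noindent{\bf Remark.} Every strictly pseudoconvex manifold $M$, spin or not,
occurs in Theorem \ref{t2}, and so does every root of $F$. Indeed, let
$\Phi:B\to F$ be a map of circle bundles over $M$ with $\Phi(bz)=\Phi(b)z^k$. One
can always take $B=F$ and $\Phi=\mathrm{id}$. Equip $B$ with $\Phi^*h_\theta$. The
frames $p\in(\pi^*P_H)_b$ with $\Phi(b)=[p,1]$ form an $SU(n)$-reduction. As
$SU(n)$ is simply connected, it lifts to $\tilde U(n)$, where it fixes $u_1$. The
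reduction therefore defines a spin structure on $B$ and a global spinor field
$\varphi=[p,u_1]$ whose square is $\Phi$. As in the proof of Theorem \ref{t1},
$\varphi$ is a twistor spinor with the properties 1--3, and the orbit space of
$V_\varphi$ is $M$.

In particular, take $M=S^5/\{\pm1\}=\R P^5$ with its standard pseudo-hermitian
structure. Its total Stiefel--Whitney class is $(1+x)^6$, where $x$ generates
$H^1(\R P^5;\mathbb Z_2)$. So $w_2(M)=x^2\neq0$. Hence the hypotheses of Theorem
\ref{t2} do not imply that the orbit space is spin.

\end{document}
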